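# The Bonzom–Nador constraint algebra from one commutator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonzom and Nador proved that the generating functions of two families of $b$-deformed constellations are determined by differential constraints $L_i\tau=0$. They also found the commutators $[L_i,L_j]$, by two long calculations. We give a short proof of their theorem, including the explicit structure operators. It rests on one commutator between two operators of degree one in the Heisenberg generators. The same proof gives the constraints and their algebra for any number of colours and arbitrary vertex degrees.

## 1. The theorem

### 1.1 Setting

Fix $k,r\ge1$ and put

$$\alpha=1+b,\qquad G(z)=\prod_{c=1}^k(z+u_c),\qquad Q(z)=\sum_{m=1}^r q_mt^mz^m .$$

Let $K=\mathbb Q(b)[u_1,\dots,u_k,q_1,\dots,q_r]$ and $\mathcal F=K[t,p_1,p_2,\dots]$. All operators are $K[t]$-linear, and operators on $\mathcal F$ extend termwise to $K[\mathbf p][[t]]$. For $n\ge1$ set

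$$p_n^*=n\frac{\partial}{\partial p_n},\qquad J_n=\alpha p_n^*,\qquad J_{-n}=p_n,\qquad J_0=0 .$$

Thus $[J_m,J_n]=\alpha m\,\delta_{m+n,0}$ for all $m,n\in\mathbb Z$. Define $\Lambda$ on $\mathcal F[x]$ by

$$\Lambda=T+b\theta,\qquad T(fx^a)=\sum_{i\ge0}(J_{i-a}f)\,x^i\quad(f\in\mathcal F),\qquad \theta=x\frac{\partial}{\partial x}.$$

The sum is finite for each $f$. If $x^a$ is identified with $y_a$, then $\Lambda$ and multiplication by $x$ are the operators $\Lambda_Y$ and $Y_+$ of [CD, BN].

The constraints $L_i$ are defined by

$$\alpha\sum_{i\ge1}x^iL_if=\bigl(Q(xG(\Lambda))-\Lambda\bigr)f\qquad(f\in\mathcal F).\tag{1}$$

Equivalently,

$$L_i=-p_i^*+\sum_{m=1}^r q_mt^mM_i^{(m)},\qquad M_i^{(m)}f=\alpha^{-1}[x^i]\,(xG(\Lambda))^mf .$$

These are the operators $L_i^{(k,r)}$ of [BN, §2.3]. (The introduction of [BN] uses $-L_i$, which only changes the sign of the structure operators.) For each $f\in\mathcal F$, only finitely many $L_if$ are nonzero.

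Let $\tau\in K[\mathbf p][[t]]$ be the Chapuy–Dołęga generating function of $b$-weighted $k$-constellations, connected or not. Here $t$ marks the size, $p_i$ marks faces of degree $i$, $q_m$ marks vertices of colour $0$ and degree $m$, and $u_c$ marks vertices of colour $c$. We have $[t^0]\tau=1$, and $[t^n]\tau$ is homogeneous of degree $n$ when $\deg p_i=i$.

The evolution equation of [CD] states that

$$t\,\partial_t\tau=\sum_{m}q_mt^m\sum_i p_iM_i^{(m)}\tau .$$

By homogeneity, it can be written as

$$\sum_{i\ge1}p_iL_i\tau=0.\tag{2}$$

This equation determines $\tau$ recursively and can be taken as its definition. It is also the starting point of [BN]. It is the only outside fact used in the proof below, and only part (B) uses it.

### 1.2 Statement

Adjoin a second variable $y$, and let $\Lambda$ act on $\mathcal F[x,y]$ by treating $y$ as a constant. Define an $\mathcal F$-linear operator $R$ by

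$$R(x^ay^c)=\sum_{0\le i<c}x^iy^{a+c-i}.$$

The *entry* of an operator $B$ from $x^ay^c$ to $x^iy^j$ is the operator $f\mapsto[x^iy^j]B(fx^ay^c)$ on $\mathcal F$. Expand in a scalar $\varepsilon$:

$$Q\bigl(xG(\Lambda+\varepsilon R)\bigr)=\sum_{d\ge0}\varepsilon^d\Phi_d .$$

Then put

$$\Phi=\sum_{d\ge2}h_d\Phi_d,\qquad h_d=\frac{\alpha^{d-1}+(-1)^d}{\alpha+1}\in\mathbb Z[b].$$

In particular $h_1=0$, $h_2=1$ and $h_3=b$.

Let $C_{ij}^l$ be the entry of $\Phi$ from $y^l$ to $x^iy^j$. It is a differential operator of degree at most $kr-2$ in the $J_n$. It is a polynomial in $t$, and it is divisible by $t$ because $Q$ is.

**Theorem.** *Let $k,r\ge1$.*

**(A)** *For all $i,j\ge1$,*

$$[L_i,L_j]=t\sum_{l\ge1}D_{ij}^lL_l,\qquad\text{where}\quad tD_{ij}^l=C_{ji}^l-C_{ij}^l .$$

**(B)** *We have $L_i\tau=0$ for all $i\ge1$. The series $\tau$ is the only solution in $K[\mathbf p][[t]]$ that equals $1$ at $\mathbf p=0$.*

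**(C)** *For the two families of [BN], define parameters as follows.*

| Family | $\sigma$ | $u$ | $\gamma_2$ | $\gamma_3$ |
|---|---|---|---|---|
| I: $Q(z)=tz$, $k=1$ | $0$ | $0$ | $0$ | $0$ |
| I: $Q(z)=tz$, $k=2$ | $0$ | $0$ | $t$ | $0$ |
| I: $Q(z)=tz$, $k=3$ | $0$ | $0$ | $t(u_1+u_2+u_3)$ | $t$ |
| II: $k=1$, $r=3$ | $1$ | $u_1$ | $t^2q_2$ | $t^3q_3$ |

*Put $\hat J_n=J_n+u\delta_{n,0}$, $N=i+j-1-2\sigma$ and $L_0=0$. Then for $i>j\ge1$,*

$$[L_i,L_j]=\gamma_2(i-j)L_{i+j-1-\sigma}+\gamma_3\Bigl(b(i-j)(i+j-2-\sigma)L_N+\sum_{l\ge1}\kappa_l\,\hat J_{N-l}L_l\Bigr),\tag{3}$$

*where*

$$\kappa_l=\begin{cases}0,& l<j-\sigma,\\ 2l-3j+1+2\sigma,& j-\sigma\le l<i-\sigma,\\ 3(i-j),& i-\sigma\le l\le N,\\ 2(i-j),& l>N.\end{cases}$$

For families I and II, this is the main theorem of [BN] (Theorem 2 there), with the structure operators of their Propositions 3 and 5. Section 5 compares the formulas.

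### 1.3 Previous results and what is new

Bonzom and Nador [BN] compute the commutators directly, once for each family. Each commutator of two cubic operators is split into more than twenty sums, which are then regrouped and cancelled. They deduce the constraints from (2) by extending a lemma of Bonzom, Chapuy and Dołęga [BCD]. They expect the results to hold in general, and name these calculations as the obstacle. At $b=0$, a case of the algebra of family II appears in [MMM].

Chidambaram, Dołęga and Osuga [CDO] later proved constraints for $Q(z)=tz$ and every rational $G$. This contains (B) for family I. Their proof uses Whittaker vectors for $\mathcal W$-algebras, Airy structures and the Nazarov–Sklyanin eigenvalue theorem.

For $k=1$ and general $Q$, Mironov, Oreshina and Popolitov [MOP] derive constraints from a $\beta$-ensemble integral using Dunkl operators. Their derivation relies on an identity for the $\beta$-deformed Itzykson–Zuber integral that they check in examples. See [DMP] for the related constraints at $b=0$. I know of no proof of (C) for general $b$ other than that of [BN].

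This paper contributes two things.

1. It gives one short, elementary proof of the whole theorem of [BN]. The relation $[J_m,J_n]=\alpha m\delta_{m+n,0}$ is used once, and no commutator of quadratic or cubic expressions in the $J_n$ is expanded.
2. It proves (A) and (B) for all $k$ and $r$, which to my knowledge is new. Infinitely many $q_m$ are also allowed, since modulo $t^{r+1}$ only $q_1,\dots,q_r$ occur.

Several ideas are borrowed, although no results about them are assumed. The operator $\Lambda$ is the Lax operator of Nazarov and Sklyanin [NS], a "Dunkl operator at infinity" in the sense of Sergeev and Veselov [SV]. Our $\Lambda+\varepsilon R$ is a version of it with two distinguished variables. Lemma 1 gives the Hecke relations familiar from Dunkl–Cherednik operators [Ch]. The commuting pair $Z,Z'$ in Lemma 2 is modelled on the cyclotomic Dunkl operators of [BEF]. The strategy of deducing (B) from (A) and (2) comes from [BCD, BN].

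## 2. Two lemmas

Let $s$ exchange $x$ and $y$. For an operator $B$ on $\mathcal F[x,y]$, write $B'=sBs$, so that $sB=B's$. Write $\mathbf 1(\cdot)$ for an indicator. In this section

$$\varepsilon\in\{\alpha,-1\},\qquad\text{that is,}\qquad \varepsilon^2=b\varepsilon+\alpha .$$

Put

$$X=\Lambda+\varepsilon R,\qquad Y=X'+\varepsilon s .$$

**Lemma 1.** *We have $X'x=xY$ and $[X,Y]=0$.*

*Proof.* The definition of $R$ gives $R(x^ay^{c+1})=yR(x^ay^c)+x^cy^{a+1}$. Thus $Ry=y(R+s)$ as operators, and so $Xy=y(X+\varepsilon s)$. Conjugating by $s$ gives the first relation.

For the second, write $Y=T'+b\theta'+\varepsilon S$ with $S=R'+s$. Since $\theta$ commutes with $\Lambda'$, and $\theta'$ with $\Lambda$,

$$[X,Y]=[T,T']+\varepsilon\bigl([T,S]+[R,T']\bigr)+\varepsilon b\bigl([\theta,S]+[R,\theta']\bigr)+\varepsilon^2[R,S].$$

We compute the entries from $x^ay^c$ to $x^iy^j$. Put $n=i+j-a-c$. The entries of $R$ and $S$ vanish unless $n=0$, and then they are

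$$R:\ \ \mathbf 1(j>a)=\mathbf 1(i<c),\qquad\qquad S:\ \ \mathbf 1(j\le a)=\mathbf 1(i\ge c).$$

In particular, $U=R+S$ has entry $\delta_{n,0}$.

- The entry of $[T,T']$ is $[J_{i-a},J_{j-c}]=\alpha(i-a)\delta_{n,0}$.

- Each of $TS$, $ST$, $RT'$, $T'R$ has only one possible intermediate monomial. Their exponents are, respectively,
 $$(a+c-j,\,j),\qquad(i+j-c,\,c),\qquad(a,\,i+j-a),\qquad(i,\,a+c-i).$$
 Hence the entry of $[T,S]+[R,T']$ is
 $$J_n\bigl(\mathbf 1(j\le a)-\mathbf 1(i\ge c)+\mathbf 1(j>a)-\mathbf 1(i<c)\bigr)=0 .$$
 In each term, the inequality already ensures that the intermediate exponents are nonnegative.

- The entry of $[\theta,S]+[R,\theta']$ is
 $$\bigl((i-a)\mathbf 1(j\le a)+(c-j)\mathbf 1(j>a)\bigr)\delta_{n,0}=(i-a)\delta_{n,0}.$$

- The entries of $RU$ and $UR$ are $j\,\delta_{n,0}$ and $c\,\delta_{n,0}$. Hence $[R,S]=[R,U]$ has entry $-(i-a)\delta_{n,0}$.

The entry of $[X,Y]$ is therefore $(\alpha+b\varepsilon-\varepsilon^2)(i-a)\delta_{n,0}=0$. ∎

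The next lemma says that the relation $[X,X'+\varepsilon s]=0$ survives when $X$ is replaced by $X-Q(xG(X))$.

**Lemma 2.** *The operator $P=Q(xG(X))-X$ satisfies $[P,\,P'-\varepsilon s]=0$.*

*Proof.* Put $Z=xG(X)$. We first show that $Z$ and $Z'$ commute. By Lemma 1,

$$Z'Z=yG(X')\,xG(X)=xy\,G(Y)G(X).$$

Since $X$ and $Y$ commute, the symmetric expression $G(Y)G(X)$ is a polynomial in $X+Y$ and $XY$. The sum $X+Y=X+X'+\varepsilon s$ commutes with $s$. So does the product, because

$$(XY)'=X'(X+\varepsilon s)=(X'+\varepsilon s)X=YX=XY .$$

Hence $Z'Z=(Z'Z)'=ZZ'$.

Lemma 1 also gives $X'Z=ZY$. Conjugating this by $s$ gives $[X,Z']=\varepsilon Z's$. Substituting $X'=Y-\varepsilon s$ in it gives $[Y,Z]=\varepsilon sZ$. By the Leibniz rule,

$$[X,(Z')^m]=\varepsilon\sum_{a=1}^m(Z')^as\,(Z')^{m-a}=\varepsilon\sum_{a=1}^m(Z')^aZ^{m-a}s=\varepsilon\sum_{a=1}^mZ^{m-a}sZ^a=[Y,Z^m].$$

Therefore

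$$[P,P'-\varepsilon s]=[Q(Z)-X,\;Q(Z')-Y]=[Y,Q(Z)]-[X,Q(Z')]=0.\qquad∎$$

## 3. The algebra and the constraints

### Proof of (A)

Put $P_0=Q(xG(\Lambda))-\Lambda$, so that

$$P=P_0-\varepsilon R+\sum_{d\ge1}\varepsilon^d\Phi_d .$$

Let $f\in\mathcal F$. The subspace $\mathcal F[x]$ is killed by $R$ and is stable under $x$ and $\Lambda$. Hence $Pf=P_0f$, and (1) gives

$$g:=P'f=\alpha\sum_{l\ge1}y^lL_lf .$$

Note that $g$ does not depend on $\varepsilon$. Since $sf=f$ and $Pf=sg$, Lemma 2 applied to $f$ reads

$$(1-s)(P+\varepsilon)g=0 .$$

For $l\ge1$, the polynomial $(R-1)y^l=\sum_{0<i<l}x^iy^{l-i}$ is symmetric. So $(1-s)(R-1)g=0$, and we are left with

$$(1-s)\Bigl(P_0+\sum_{d\ge1}\varepsilon^d\Phi_d\Bigr)g=0.\tag{4}$$

This holds for both $\varepsilon=\alpha$ and $\varepsilon=-1$. Average the two equations with weights $\frac1{\alpha+1}$ and $\frac{\alpha}{\alpha+1}$. This replaces $\varepsilon^d$ by $\alpha h_d$. In particular it removes $\Phi_1$, the most complicated term of the sum. We obtain

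$$(1-s)(P_0+\alpha\Phi)g=0 .$$

By (1), $P_0g=\alpha^2\sum_{i,j}x^iy^jL_iL_jf$. Taking the coefficient of $x^iy^j$ and dividing by $\alpha^2$ gives

$$[L_i,L_j]f+\sum_{l\ge1}\bigl(C_{ij}^l-C_{ji}^l\bigr)L_lf=0.\qquad∎$$

### Proof of (B)

We show by induction on $n\ge0$ that $t^n$ divides every $L_i\tau$. The case $n=0$ is trivial. Assume the claim for $n$, and put $e_i=[t^n]L_i\tau$. Only finitely many $e_i$ are nonzero.

Apply (A) to $\tau$ and take the coefficient of $t^n$. Since $L_i=-p_i^*+O(t)$, this gives $p_i^*e_j=p_j^*e_i$. Equation (2) gives $\sum_ip_ie_i=0$. Hence

$$0=p_j^*\sum_ip_ie_i=je_j+\sum_ip_i\,p_j^*e_i=\Bigl(j+\sum_ip_ip_i^*\Bigr)e_j .$$

The last operator multiplies each monomial by a positive integer, so $e_j=0$. This completes the induction.

For uniqueness, consider the difference of two normalized solutions. If it were nonzero, its lowest nonzero coefficient in $t$ would be killed by every $p_i^*$ and would vanish at $\mathbf p=0$. This is impossible. ∎

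## 4. The explicit coefficients: proof of (C)

It remains to read off the entries of $\Phi$. Put $\xi=x^\sigma$, $\hat T=T+u$ and $A=\Lambda+u=\hat T+b\theta$. The entry of $\hat T$ from $x^ay^c$ to $x^iy^c$ is $\hat J_{i-a}$. In every row of the table,

$$Q(xG(\Lambda))=\gamma_3\,xA\xi A\xi A+\gamma_2\,xA\xi A+(\text{terms with at most one factor }A).$$

Only terms with at least two factors $R$ contribute to $\Phi$, so

$$\Phi=\gamma_2\,xR\xi R+\gamma_3\,x\bigl(A\xi R\xi R+R\xi R\xi A+R\xi A\xi R+b\,R\xi R\xi R\bigr).$$

We compute entries from $y^l$ to $x^iy^j$ for arbitrary $i,j,l\ge1$. Write $\bar\imath=i-\sigma$ and $\bar\jmath=j-\sigma$, so that $N=\bar\imath+\bar\jmath-1$. We use the formula

$$R\xi R\,(x^ay^c)=\sum_{j=1}^{a+c+\sigma}\min(c,\,j-\sigma)\;x^{a+c+\sigma-j}y^j.\tag{5}$$

It holds because the $x$-exponent $e$ after the first $R$ must satisfy $0\le e<c$ and $e+\sigma<j$.

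**The $\gamma_2$ term.** By (5), the entry of $xR\xi R$ is $\bar\jmath\,\delta_{l,\,i+j-1-\sigma}$. Its contribution to $C_{ji}^l-C_{ij}^l$ is $\gamma_2(i-j)\delta_{l,\,i+j-1-\sigma}$. This gives the first term of (3).

**The terms containing $\hat T$.** Counting the total degree in $x,y$ shows that each of these three entries is an integer multiple of $\hat J_{N-l}$. The multiples are

$$\begin{aligned}
x\hat T\xi R\xi R&:\quad \bar\jmath\;\mathbf 1(l\ge\bar\jmath),\\
xR\xi R\xi\hat T&:\quad \min(l,\bar\jmath)\;\mathbf 1(l\le N),\\
xR\xi\hat T\xi R&:\quad \#\{c:\ i\le c\le\min(l,\ i+\bar\jmath-1)\}.
\end{aligned}$$

The first two follow from (5). In the second, $\hat T$ must send $y^l$ to $x^{N-l}y^l$, which requires $l\le N$.

In the third, $c$ is the $y$-exponent between the two factors $R$. The first $R$ requires $1\le c\le l$. The monomial entering the last $R$ is $x^{i+j-1-c}y^c$, and it must be divisible by $\xi$. That $R$ reaches $x^{i-1}y^j$ exactly when $c\ge i$.

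Let $\nu_{ij}$ be the sum of the three multiples. Since $\sigma\in\{0,1\}$,

$$\nu_{ij}=\begin{cases}2\bar\jmath,& l>N,\\[2pt] l+(2\bar\jmath-l)\,\mathbf 1(l\ge\bar\jmath)+(l-i+1)\,\mathbf 1(l\ge\bar\imath),& l\le N.\end{cases}$$

Thus $\nu_{ji}-\nu_{ij}=2(i-j)$ for $l>N$. For $l\le N$,

$$\nu_{ji}-\nu_{ij}=(2l-3j+1+2\sigma)\,\mathbf 1(l\ge\bar\jmath)-(2l-3i+1+2\sigma)\,\mathbf 1(l\ge\bar\imath).$$

For $i>j$, these values are exactly $\kappa_l$.

**The terms with a factor $b$.** By degree, these contribute only when $l=N$. Since $\theta y^l=0$, they are $b$ times

$$x\theta\xi R\xi R+xR\xi(\theta+R)\xi R .$$

By (5), the first operator has entry $(i-1)\bar\jmath$. For the second, (5) gives

$$(\theta+R)\xi R\,(y^l)=\sum_{c=1}^{l+\sigma}\bigl((l+\sigma-c)+(c-\sigma)\bigr)x^{l+\sigma-c}y^c=l\sum_{c=1}^{l+\sigma}x^{l+\sigma-c}y^c .$$

The remaining factor $xR\xi$ reaches $x^iy^j$ from the terms with $c\ge i$. There are $N+\sigma-i+1=\bar\jmath$ of them. The total entry is therefore $\bar\jmath\,(N+i-1)$, and

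$$\bar\imath\,(N+j-1)-\bar\jmath\,(N+i-1)=(i-j)(i+j-2-\sigma).$$

This gives the remaining term of (3). The theorem is proved. ∎

## 5. Remarks

**Comparison with [BN].** Formula (3) has exactly the structure operators of [BN, Propositions 3 and 5]. To recover the form displayed in their Theorems 4–6, put $n=|N-l|$.

- The terms of the sum with $l>N$ give $2(i-j)\sum_{n\ge1}p_nL_{N+n}$.
- The terms with $l<N$ give multiples of $(1+b)p_n^*L_{N-n}$. The coefficient is $3(i-j)$ for $n<j-\sigma$, and $2i-2n-j-1-2\sigma$ for $j-\sigma\le n<i-\sigma$.
- The term $l=N$ is $u\kappa_NL_N$, and occurs only in family II. For $j\ge2$ it equals $3u(i-j)L_{i+j-3}$.

For $j=1$, the last term is $2u(i-2)L_{i-2}$. This agrees with [BN, Proposition 5], but the display in their Theorem 6 overlooks this boundary case. As a check, the coefficient of $u\,p_3p_1^*$ in $M_1^{(3)}$ is $2$, and that of $u\,p_1p_1^*$ in $M_3^{(3)}$ is $4$. The coefficient of $t^3q_3u\,p_1^*$ in $[L_3,L_1]$ is therefore $-6+4=-2$, as (3) predicts.

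**Rooting and duality for all constellations.** The two corollaries of [BN] now hold for every $k$ and $\mathbf q$, by the deduction given in [BN, §2.4]. Let $H=\alpha\log\tau$. Let $H^{(i)}$ count connected rooted constellations with root face of degree $i$, with the $b$-weights of [CD]. Let $\tilde H^{[i]}$ count the same objects with the $b$-weights of their duals.

Theorem 3.10 of [CD], and its Corollary 5.9 combined with duality, give respectively

$$H^{(i)}=[x^i]\,Q\Bigl(xG\bigl(\Lambda+\textstyle\sum_n\tilde H^{[n]}x^n\bigr)\Bigr)1,\qquad \tilde H^{[n]}=p_n^*H .$$

As operators, $\tau^{-1}\Lambda\tau=\Lambda+\sum_n(p_n^*H)x^n$. Hence $\alpha\tau^{-1}(L_i\tau)=H^{(i)}-p_i^*H$, and (B) gives

$$H^{(i)}=i\,\frac{\partial H}{\partial p_i}=\tilde H^{[i]} .$$

For polynomial weights $G$, this is the rooting property that [BN] records as a conjecture of [CD] and proves for families I and II.
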